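\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\mob}{\boldsymbol{\mu}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectra of weighted and multiple ergodic averages]
{The full multifractal spectrum of weighted and multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff and packing dimensions of all level sets of weighted ergodic averages on a full shift, for every bounded weight and every continuous potential. The pressure need not exist. When it does, the spectrum is its Legendre transform on the whole domain, and under Fan's hypotheses the pressure is always differentiable. Our general formulas also hold for weighted multiple averages along $n,2n,\dots,kn$. For constant weights, and many others, the Hausdorff spectrum of these averages is the Legendre transform of a logarithmically averaged nonlinear pressure.
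\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set of $q\ge2$ letters, $\N=\{1,2,\dots\}$ and $X=S^{\N}$. Two points are at distance $q^{-n}$ if their longest common prefix has length $n$. Write $T_nx=(x_n,x_{n+1},\dots)$. Fan \cite{Fan} initiated the multifractal analysis of the averages $\frac1N\sum_{n\le N}w_nF(T_nx)$, where $(w_n)$ is a bounded weight.

More generally, let $f_n:X\to\R^d$ be continuous with $|f_n|\le M$, and put $S_tf=\sum_{n\le t}f_n$ for real $t>0$. For a nonempty compact convex set $K\subset\R^d$ let
$$
E(K)=\{x\in X:\ \dist(S_Nf(x)/N,\,K)\to0\},\qquad E(\alpha)=E(\{\alpha\}).
$$
We want the Hausdorff dimension $\dim E(K)$ and the packing dimension $\Dim E(K)$. The empty set is given dimension $-\infty$, and $\max\emptyset=-\infty$.

Put
$$
v(\ell)=\sup_{m\ge0}\ \sup\Big\{\sum_{m<n\le m+\ell}|f_n(x)-f_n(y)|:\ x=y\text{ on }(m,m+\ell]\Big\}.
$$
In this notation the two hypotheses of \cite{Fan} are:
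\begin{itemize}
\item[(H1)] $\psi(\lambda)=\lim_N\frac1N\log\sum_{a\in S^N}\max_{[a]}e^{\lambda\cdot S_Nf}$ exists for all $\lambda$;
\item[(H2)] $v$ is bounded.
\end{itemize}
Under both, and for $d=1$, Theorem 1.1 of \cite{Fan} bounds the dimensions of $E(\partial\psi(\lambda))$ by the values of $-\psi^*/\log q$ at the two ends of the interval $\partial\psi(\lambda)$. Here $\psi^*(\alpha)=\sup_\lambda(\lambda\cdot\alpha-\psi(\lambda))$. The bounds agree where $\psi$ is differentiable.

B\'ar\'any, Rams and Shi \cite{BRS} proved that, for equicontinuous real potentials, $\alpha\mapsto\dim E(\alpha)$ is concave and continuous on a closed interval. They computed it in two cases: for potentials of summable variation and almost every weight under an ergodic quasi-Bernoulli measure, and for potentials of one coordinate and weights with frequencies. Fan and Wu \cite{FW} verified (H1) for generic weights and obtained the spectrum at the points $\psi'(\lambda)$ for H\"older potentials.

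Multiple averages such as $\frac1N\sum w_nx_nx_{2n}x_{3n}$ violate (H2), and \cite{Fan} leaves them open. Their multifractal analysis was proposed, without weights, by Fan, Liao and Ma \cite{FLM}, who treated products of Rademacher functions. Peres and Solomyak \cite{PS} and Fan, Schmeling and Wu \cite{FSW} solved the case of functions of single coordinates along a geometric progression, such as $\varphi(x_n,x_{2n},x_{4n})$. Sets defined by exact constraints, such as $x_nx_{2n}x_{3n}=0$, are studied in \cite{KPS,PSSS,BHLL}. To our knowledge the spectrum was not known for a general $\varphi(x_n,x_{2n},x_{3n})$, nor for general continuous potentials.

\medskip
We drop (H1) and replace (H2) by a decomposability condition that covers all these averages.
\begin{itemize}
\item[(D)] For every $\varepsilon>0$ there are an integer $L$, a partition of $\N$ into \emph{cells} $B$ with $\#B\le L$ and $\max B\le L\min B$, and functions $g_n$, each depending only on the coordinates in the cell $B(n)\ni n$, such that
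$$\sup_x\sum_{n\le N}|f_n(x)-g_n(x)|\le\varepsilon N\qquad\text{for all large }N.$$
\end{itemize}

For a Borel probability measure $\mu$ on $X$, let $H_t(\mu)$ be the Shannon entropy of $(x_n)_{n\le t}$. Let $\M(K)$ be the set of all $\mu$, invariant or not, such that $\dist(\frac1N\int S_Nf\,d\mu,K)\to0$.

We also need a pressure. Let $\theta_1\ge\dots\ge\theta_m>0$, let $\theta_n=0$ for $n>m$, and let $G\in C(X)$. Define functions $V_n$ on $S^n$, and a number $\Lambda_\theta(G)$, by
\begin{equation}\label{rec}
V_m(a)=\max_{[a]}G,\qquad V_{n-1}(a)=\theta_n\log\sum_{b\in S}e^{V_n(ab)/\theta_n},\qquad \Lambda_\theta(G)=V_0 .
\end{equation}
A \emph{pair} $(\theta,u)$ consists of two step functions on $(0,\infty)$,
$$
\theta=\sum_{i=1}^rp_i1_{(0,t_i]},\qquad u=\sum_{i=1}^r\lambda_i1_{(0,t_i]},
$$
where $0<t_1<\dots<t_r$, $p_i\ge0$, $\sum p_it_i=1$ and $\lambda_i\in\R^d$. Put
$$
P_N(\theta,u)=\Lambda_{(\theta(n/N))_n}\Big(\sum_nu(n/N)\cdot f_n\Big),\qquad
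m_K(u)=\sum_it_i\min_{\alpha\in K}\lambda_i\cdot\alpha .
$$
Thus $m_{\{\alpha\}}(u)=\alpha\cdot\int u$. For $\theta=\chi:=1_{(0,1]}$ we get an ordinary partition function whose parameter varies with time:
$$
P_N(\chi,u)=\log\sum_{a\in S^N}\max_{[a]}\,\exp\sum_nu(n/N)\cdot f_n .
$$

\begin{theorem}\label{main}
Assume {\rm(D)}. For every $K$,
\begin{equation}\label{haus}
\begin{split}
\log q\cdot\dim E(K)&=\max_{\mu\in\M(K)}\liminf_{N}\frac{H_N(\mu)}N\\
&=\inf_{(\theta,u)}\Big(\liminf_N\frac{P_N(\theta,u)}N-m_K(u)\Big).
\end{split}
\end{equation}
In particular, $E(K)$ is empty exactly when the infimum is $-\infty$. If $E(K)\neq\emptyset$, then
\begin{equation}\label{pack}
\begin{split}
\log q\cdot\Dim E(K)&=\max_{\mu\in\M(K)}\limsup_{N}\frac{H_N(\mu)}N\\
&=\inf_{U}\ \limsup_N\ \min_{u\in U}\Big(\frac{P_N(\chi,u)}N-m_K(u)\Big),
\end{split}
\end{equation}
where $U$ runs over the nonempty finite sets of step functions $u$ as above.
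\end{theorem}

In the setting of \cite{Fan} the formulas simplify. The condition $v(\ell)=o(\ell)$ below follows from (H2). It also holds for $f_n=w_nF(T_nx)$ with any bounded weight and any continuous $F$.

\begin{theorem}\label{single}
Assume $v(\ell)=o(\ell)$. Then {\rm(D)} holds, and so do the following.
\begin{itemize}
\item[(a)] For every $\alpha\in\R^d$,
$$\log q\cdot\dim E(\alpha)=\inf_u\Big(\liminf_N\frac{P_N(\chi,u)}N-\alpha\cdot\int_0^1u\Big),$$
where $u$ runs over the step functions supported in $(0,1]$.
\item[(b)] Under {\rm(H1)}, for every $K$,
$$\dim E(K)=\Dim E(K)=\max_{\alpha\in K}\frac{-\psi^*(\alpha)}{\log q}.$$
\item[(c)] Under {\rm(H1)} and {\rm(H2)}, $\psi$ is continuously differentiable on $\R^d$.
\end{itemize}
\end{theorem}

By (c), the inequalities in Theorem 1.1 of \cite{Fan} are always equalities, and the differentiability asked for in Problem 1 there follows from existence. Part (b) needs no differentiability and includes the boundary of the domain. It applies to every continuous potential and every weight that is generic for a shift-invariant measure (\S\ref{gen}).

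\medskip
Now let $(w_n)$ be any sequence in a compact metric space $\Omega$, let $F:\Omega\times X^k\to\R^d$ be continuous, and take
\begin{equation}\label{mult}
f_n(x)=F(w_n,T_nx,T_{2n}x,\dots,T_{kn}x).
\end{equation}
Call $(w_n)$ \emph{affinely generic} if the averages over $m\le N$ of
$$G(w_{a_1m+b_1},\dots,w_{a_rm+b_r})$$
converge, for all $r$, $a_i\in\N$, $b_i\in\Z$ and $G\in C(\Omega^r)$. Terms with a nonpositive index are omitted. Examples are constant weights, polynomial phases $e^{2\pi ip(n)}$ (by Weyl's theorem), and almost every realization of an i.i.d.\ sequence. Define
$$
\Psi_N(\lambda)=\Lambda_{(1,\frac12,\dots,\frac1N,0,\dots)}\Big(\sum_{n\le N}\frac{\lambda\cdot f_n}{n}\Big).
$$
So $e^{\Psi_N(\lambda)}$ is an iterated norm of $\exp\sum_{n\le N}\lambda\cdot f_n/n$: a maximum over the coordinates beyond $N$, then the $\ell^n$ norm in $x_n$ for $n=N,\dots,1$.

\begin{theorem}\label{multiple}
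Let $(f_n)$ be given by \eqref{mult}.
\begin{itemize}
\item[(a)] Condition {\rm(D)} holds. Hence \eqref{haus} and \eqref{pack} hold for every weight.
\item[(b)] If $(w_n)$ is affinely generic, the limits
$$\Psi(\lambda)=\lim_N\frac{\Psi_N(\lambda)}{\log N},\qquad P(\theta,u)=\lim_N\frac{P_N(\theta,u)}N$$
exist, and for every $K$
$$\dim E(K)=\max_{\alpha\in K}\frac{-\Psi^*(\alpha)}{\log q}.$$
If $E(K)\ne\emptyset$, then $\log q\cdot\Dim E(K)=\inf_u(P(\chi,u)-m_K(u))$.
\end{itemize}
\end{theorem}

For constant weights this answers the question of \cite{FLM} on the full shift, for all $k$ and all continuous functions. For functions of single coordinates the pressure is more concrete.

\begin{corollary}\label{smooth}
Let $f_n(x)=\varphi(x_n,x_{2n},\dots,x_{kn})$ with $k\ge2$. Let $\Sigma=\{s_1<s_2<\cdots\}$ be the set of positive integers with no prime factor above $k$. Then $\Psi$ is differentiable, and
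$$
\Psi(\lambda)=\prod_{p\le k}\Big(1-\frac1p\Big)\max_\nu\sum_{j\ge1}\frac1{s_j}\Big(H_\nu(y_{s_j}\mid y_{s_1},\dots,y_{s_{j-1}})+\lambda\cdot\E_\nu\varphi(y_{s_j},\dots,y_{ks_j})\Big).
$$
Here $p$ runs over primes and $\nu$ over the probability measures on $S^\Sigma$.
\end{corollary}

Several tools are borrowed. Products of measures over independent sets of coordinates come from \cite{KPS,FSW}. Nested sums like \eqref{rec} occur in \cite{PSSS} and in the weighted thermodynamic formalism \cite{BF}. Concatenation of good pieces is classical \cite{FFW,BRS}; we concatenate at random times, so that the errors at the junctions disappear on average. Differentiability for stationary quasi-Bernoulli measures is due to Heurteaux \cite{Heu}. The cells in Theorem \ref{multiple} come from the amenability of the affine group, in the spirit of \cite{OW}, and are built by the smallest-label device of \cite{Bro}.

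\section{Entropy and duality: Proof of Theorem \ref{main}}

Assume (D). Write
$$
h_t(\mu)=\frac{H_t(\mu)}t,\qquad \delta_t(\mu)=\dist\Big(\frac1t\int S_tf\,d\mu,\ K\Big),
$$
and $e_n(\mu)=H_n(\mu)-H_{n-1}(\mu)\in[0,\log q]$. Denote the last members of \eqref{haus} and \eqref{pack} by $s_H$ and $s_P$. Taking $\theta=\chi$ and $u=0$ shows that both are at most $\log q$.

\subsection{The functional $\Lambda$}
For $c>0$ we have
$$c\log\sum_be^{y_b/c}=\max_p\sum_bp_b(y_b-c\log p_b),$$
the maximum being over probability vectors. Applying this in turn to the conditional laws of $x_m,\dots,x_1$ gives
\begin{equation}\label{gibbs}
\Lambda_\theta(G)=\max_\mu\Big(\sum_n\theta_ne_n(\mu)+\int G\,d\mu\Big).
\end{equation}
In particular,
\begin{equation}\label{PN}
P_N(\theta,u)=\max_\mu\sum_i\Big(p_iH_{t_iN}(\mu)+\lambda_i\cdot\int S_{t_iN}f\,d\mu\Big).
\end{equation}
It also follows that $\Lambda_{c\theta}(cG)=c\Lambda_\theta(G)$ for $c>0$, and that
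\begin{equation}\label{lip}
|\Lambda_\theta(G)-\Lambda_{\theta'}(G')|\le\|G-G'\|_\infty+\log q\sum_n|\theta_n-\theta_n'|.
\end{equation}
Suppose that $G=\sum_BG_B(x_B)$ is a finite sum over the cells of a partition of $\N$. Each step of \eqref{rec} then acts on only one summand. Hence
\begin{equation}\label{add}
\Lambda_\theta(G)=\sum_B\Lambda_{\theta|B}(G_B),
\end{equation}
where $\Lambda_{\theta|B}$ is given by the same recursion on $S^B$.

\subsection{Upper bounds}

\begin{lemma}\label{upper}
We have
$$\log q\cdot\dim E(K)\le\sup_{\mu\in\M(K)}\liminf_Nh_N(\mu)\le s_H,\qquad \log q\cdot\Dim E(K)\le s_P.$$
\end{lemma}

\begin{proof}
By dominated convergence and the convexity of $K$, every measure carried by $E(K)$ lies in $\M(K)$. Let $0<s<\log q\cdot\dim E(K)$. By Frostman's lemma for Borel sets \cite{How}, $E(K)$ carries a probability measure $\mu$ giving mass at most $Ce^{-sN}$ to each cylinder of length $N$. Then $H_N(\mu)\ge sN-\log C$. If $\dim E(K)=0$, use a Dirac mass instead. This proves the first inequality. The second follows by inserting $\mu\in\M(K)$ in \eqref{PN}, since $\sum p_it_i=1$.

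Let $s<\log q\cdot\Dim E(K)$, and fix $U$ and $\varepsilon>0$. The sets
$$E_m=\{x:\dist(S_tf(x)/t,K)\le\varepsilon\text{ for all }t\ge m\}$$
cover $E(K)$. Packing dimension is countably stable and is at most upper box dimension. So some $E_m$ meets at least $e^{sN}$ cylinders of length $N$, for infinitely many $N$. For such $N$, if large, and all $u\in U$,
$$P_N(\chi,u)\ge N\Big(s+m_K(u)-\varepsilon\sum_it_i|\lambda_i|\Big).$$
Letting $\varepsilon\to0$ gives $s\le s_P$.
\end{proof}

\subsection{Law of large numbers}
We first merge the partitions provided by (D).

\begin{lemma}\label{one}
There are a partition of $\N$ into cells with $\#B\le C(\min B)^{1/8}$, and functions $g_n$ with $|g_n|\le M$ depending only on $x_{B(n)}$, such that $\sup_x\sum_{n\le N}|f_n(x)-g_n(x)|=o(N)$.
\end{lemma}

\begin{proof}
Let $\mathcal P_j,L_j,g_n^j$ be given by (D) with $\varepsilon=2^{-j}$. Choose integers $N_1<N_2<\cdots$ such that $N_j\ge L_{j+1}^8$, $N_{j+1}\ge L_jN_j$, and the estimates in (D) for $g^j$ and $g^{j+1}$ hold when $N\ge N_j$. Let $U_0=\emptyset$, and let $U_j$ be the union of the cells of $\mathcal P_j$ that meet $[1,N_j]$. As sets of integers,
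$$[1,N_j]\subset U_j\subset[1,L_jN_j]\subset U_{j+1}.$$
The new cells are the nonempty sets $B\setminus U_j$, where $j\ge0$, $B\in\mathcal P_{j+1}$ and $B\subset U_{j+1}$. They satisfy the bound on size.

Let $\pi_j:X\to X$ replace the coordinates in $U_j$ by a fixed letter. For $n\in U_{j+1}\setminus U_j$ put $g_n=g_n^{j+1}\circ\pi_j$. This depends only on the new cell of $n$. If $j\ge1$, the $\mathcal P_j$-cell of $n$ misses $U_j$, so $g_n^j\circ\pi_j=g_n^j$. Therefore
$$|f_n-g_n|\le|f_n-g_n^j|+|f_n-g_n^j|\circ\pi_j+|f_n-g_n^{j+1}|\circ\pi_j.$$
The sum over those $n\le N$ that lie in $U_{j+1}\setminus U_j$ is empty if $N\le N_j$. Otherwise it is at most $3\cdot2^{-j}\min(N,L_{j+1}N_{j+1})$. Summing over $j$ gives $o(N)$ by dominated convergence, and $U_1$ contributes $O(1)$. Finally, projecting $g_n$ onto the ball of radius $M$ does not increase $|f_n-g_n|$.
\end{proof}

\begin{proposition}\label{real}
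If $\mu\in\M(K)$, then $E(K)\ne\emptyset$ and
$$\log q\cdot\dim E(K)\ge\liminf_Nh_N(\mu),\qquad\log q\cdot\Dim E(K)\ge\limsup_Nh_N(\mu).$$
\end{proposition}

\begin{proof}
Let $\nu$ be the product of the marginals of $\mu$ on the cells of Lemma \ref{one}. Then $\int g_n\,d\nu=\int g_n\,d\mu$. By subadditivity of entropy, $H_N(\nu)\ge H_N(\mu)$.

Under $\nu$, both $S_Ng$ and $I_N(x)=-\log\nu([x_1\cdots x_N])$ are sums of independent variables, one for each cell. If $b=\#(B\cap[1,N])$, the variable attached to $B$ has second moment $O(b^2)$. For $I_N$ this holds because that variable exceeds $b\log q+t$ with probability at most $e^{-t}$. So both variances are $O(N^{9/8})$.

By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
$$S_Ng=\int S_Ng\,d\mu+o(N),\qquad I_N=H_N(\nu)+o(N)$$
as $N$ runs over the squares. The same then holds for all $N$, because $g_n$ and $e_n(\nu)$ are bounded and $I_N$ is increasing. By Lemma \ref{one}, $\nu(E(K))=1$.

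The lower and upper local dimensions of $\nu$ are almost surely at least $\liminf h_N(\mu)/\log q$ and $\limsup h_N(\mu)/\log q$ respectively. Almost sure lower bounds for these local dimensions are lower bounds for the Hausdorff and packing dimensions of every set of positive measure (see \cite[\S2]{Fan}).
\end{proof}

\subsection{Random concatenation}
Let $\tau$ be uniform on $(0,1)$. Suppose that we are given integers $0=N_0<N_1<\cdots$ and measures $\nu_1,\nu_2,\dots$ from a fixed countable family, all depending measurably on $\tau$. Write $\nu^{(N)}=\nu_i$ when $N_{i-1}<N\le N_i$.

\begin{lemma}\label{glue}
Suppose that, for every $L$, the probability that some $N_i$ lies in $[N/L,LN]$ tends to $0$ as $N\to\infty$. Then there is a measure $\mu$ with
$$\int S_Nf\,d\mu=\E\int S_Nf\,d\nu^{(N)}+o(N),\qquad H_N(\mu)\ge\E H_N(\nu^{(N)})-o(N).$$
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$, let $L_0$ be the constant given by (D), and put $L=L_0/\varepsilon$. If $\varepsilon N<n\le N$, then $B(n)\subset[N/L,LN]$. Hence, for large $N$,
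\begin{equation}\label{loc}
|S_Nf(x)-S_Nf(y)|\le(2M+2)\varepsilon N\quad\text{if }x=y\text{ on }[N/L,LN].
\end{equation}
Let $\mu_\tau$ be the product over $i$ of the marginals of $\nu_i$ on $(N_{i-1},N_i]$, and let $\mu=\E\mu_\tau$. With probability tending to $1$, the measures $\mu_\tau$ and $\nu^{(N)}$ have the same marginal on $[N/L,LN]$. In that case their integrals of $S_Nf$ differ by at most $(2M+2)\varepsilon N$, by \eqref{loc}. Their entropies $H_N$ differ by at most $\varepsilon N\log q$. Take expectations, use the concavity of $H_N$, and let $\varepsilon\to0$.
\end{proof}

\subsection{Minimax on a window}

\begin{lemma}\label{window}
Let $\varepsilon>0$ and $R>1$.
\begin{itemize}
\item[(i)] If $s_H>-\infty$, then for all large $N$ there is $\mu$ with $h_t(\mu)\ge s_H-\varepsilon$ and $\delta_t(\mu)\le\varepsilon$ for all $t\in[N/R,N]$.
\item[(ii)] If $s_P>-\infty$, then for infinitely many $N$ there is $\mu$ with $h_N(\mu)\ge s_P-\varepsilon$ and $\delta_t(\mu)\le\varepsilon$ for all $t\in[N/R,RN]$.
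\end{itemize}
\end{lemma}

\begin{proof}
When $t$ is multiplied by a factor in $[1,1+\eta]$, both $h_t(\mu)$ and $\delta_t(\mu)$ change by $O(\eta+1/t)$, uniformly in $\mu$. So it suffices to obtain the inequalities at the times $t=t_iN$, for an arbitrary fixed finite set $t_1<\dots<t_r$.

(i) Fix $A>0$. Let $\mathcal C$ be the compact convex set of pairs $(\theta,u)$ with these $t_i$ and with $t_i|\lambda_i|\le A$. By \eqref{PN}, $P_N(\theta,u)/N-m_K(u)$ is the maximum over $\mu$ of a continuous function which is concave in $\mu$ and convex in $(p_i,\lambda_i)$. For $y\in\R^d$ we have
$$\min_{|\lambda|\le A}\Big(\lambda\cdot y-\min_{\alpha\in K}\lambda\cdot\alpha\Big)=-A\dist(y,K).$$
The minimax theorem \cite{Sion} therefore gives
\begin{equation}\label{mm}
\min_{\mathcal C}\Big(\frac{P_N(\theta,u)}N-m_K(u)\Big)
=\max_\mu\Big(\min_ih_{t_iN}(\mu)-A\sum_i\delta_{t_iN}(\mu)\Big).
\end{equation}
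The functions minimized on the left are Lipschitz on $\mathcal C$, uniformly in $N$. At each point their lower limit is at least $s_H$. By compactness, \eqref{mm} is at least $s_H-\varepsilon$ for all large $N$. A maximizing $\mu$ then satisfies $h_{t_iN}(\mu)\ge s_H-\varepsilon$ and $\delta_{t_iN}(\mu)\le(\log q-s_H+\varepsilon)/A$. It remains to take $A$ large.

(ii) Fix $\theta=\chi$ and minimize over $u$ only. We obtain \eqref{mm} with $h_N(\mu)$ in place of $\min_ih_{t_iN}(\mu)$. Approximating the compact set of $u$'s by a finite set $U$, we see that the upper limit of the left side is at least $s_P$. We conclude as in (i).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Hausdorff dimension.} By Lemma \ref{upper} and Proposition \ref{real}, it suffices to assume $s_H>-\infty$ and to find $\mu\in\M(K)$ with $\liminf h_N(\mu)\ge s_H$.

By Lemma \ref{window}(i), there are a nondecreasing sequence of integers $1\le r(m)\le m$ tending to infinity and measures $\rho_m$ such that, for large $m$,
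$$h_t(\rho_m)\ge s_H-\frac1{r(m)},\qquad\delta_t(\rho_m)\le\frac1{r(m)}\qquad(2^{m-r(m)}\le t\le2^m).$$
Put $a_m=\sum_{l\le m}1/r(l)$, so that $a_m\to\infty$. Call $m$ a \emph{cut} if $(a_{m-1},a_m]$ meets $\tau+\Z$. This has probability $1/r(m)$, and $m=1$ is always a cut. If $m'<m$ are consecutive cuts, then $a_{m-1}-a_{m'}<1$, and so $m-m'\le r(m)$.

List the cuts as $m_1<m_2<\cdots$, and take $N_i=2^{m_i}$ and $\nu_i=\rho_{m_i}$. The interval $[N/L,LN]$ contains a bounded number of powers of $2$, so Lemma \ref{glue} applies. For $N>2$ we have $\nu^{(N)}=\rho_m$ with $2^{m-r(m)}<N\le2^m$. Hence $h_N(\nu^{(N)})\ge s_H-o(1)$ and $\delta_N(\nu^{(N)})=o(1)$, uniformly in $\tau$. Since $K$ is convex, the measure given by Lemma \ref{glue} has the required properties.

\medskip
\emph{Packing dimension.} Let $z\in E(K)$. Then $s_P\ge0$ by Lemma \ref{upper}, and it suffices to find $\mu\in\M(K)$ with $\limsup h_N(\mu)\ge s_P$. By Lemma \ref{window}(ii), choose integers $n_1\ge2$, $n_{j+1}>8^{j+1}n_j$, and measures $\rho_j$ with
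$$h_{n_j}(\rho_j)\ge s_P-1/j,\qquad\delta_t(\rho_j)\le1/j\quad(2^{-j}n_j\le t\le2^jn_j).$$
Use $\rho_j$ on the interval $(\lfloor2^{-j\tau}n_j\rfloor,\lceil2^{j\tau}n_j\rceil]$, and the Dirac mass at $z$ on the gaps between these intervals.

For large $N$, the interval $[N/L,LN]$ meets at most one window $[\lfloor2^{-j}n_j\rfloor,2^jn_j]$. It then contains an endpoint with probability $O_L(1/j)$. So Lemma \ref{glue} applies. We have $\delta_N(\nu^{(N)})\to0$ uniformly in $\tau$, and $\nu^{(n_j)}=\rho_j$ for every $\tau$. The resulting measure $\mu$ has the required properties.
\qed

\section{Weighted ergodic averages: Proof of Theorem \ref{single}}

Assume $v(\ell)=o(\ell)$. To get (D), take consecutive intervals of length $\ell$ as cells, and obtain $g_n$ from $f_n$ by replacing the coordinates outside $B(n)$ by a fixed letter. The error up to time $N$ is at most $(N/\ell+1)v(\ell)$.

For a finite interval $I$ of integers and $a\in S^I$, let $S_I(a)$ be the value of $\sum_{n\in I}f_n$ at the point equal to $a$ on $I$ and to the fixed letter elsewhere. Then
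\begin{equation}\label{dist}
\Big|\sum_{n\in I}f_n(x)-S_I(x_I)\Big|\le v(\#I).
\end{equation}
Put $z_I(\lambda)=\log\sum_{a\in S^I}e^{\lambda\cdot S_I(a)}$.

\subsection{Proof of (a)}
Let $(\theta,u)$ be a pair with $p_r>0$, and put $b=u/\theta$ on $(0,t_r]$. Let $t_0=0$ and $I_i=(t_{i-1}N,t_iN]$, and let $b_i$ be the value of $b$ on $(t_{i-1},t_i]$. The value of $\theta$ there is $\sum_{j\ge i}p_j$. By \eqref{lip}, \eqref{add} and \eqref{dist},
\begin{equation}\label{split}
P_N(\theta,u)=\sum_jp_j\sum_{i\le j}z_{I_i}(b_i)+o(N).
\end{equation}
For the same reason, the $j$-th inner sum equals $P_{\lfloor t_jN\rfloor}(\chi,u_j)+o(N)$, where $u_j(t)=b(t_jt)\chi(t)$.

Let $s$ be the infimum in (a). Theorem \ref{main} gives $\log q\cdot\dim E(\alpha)\le s$, so we may assume $s>-\infty$. The $j$-th inner sum is then at least $N(t_js+\alpha\cdot\int_0^{t_j}b)-o(N)$. Summing with the weights $p_j$ yields
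$$\liminf_N\frac{P_N(\theta,u)}N\ge s+\alpha\cdot\int\theta b=s+\alpha\cdot\int u.$$
By \eqref{lip} this extends to pairs with $p_r=0$. Now \eqref{haus} gives (a).

\subsection{Proof of (b)}
By (H1) and \eqref{dist}, $z_{(0,N]}(\lambda)=N\psi(\lambda)+o(N)$. Also, for fixed $0<t<t'$,
$$z_{(tN,t'N]}(\lambda)=z_{(0,t'N]}(\lambda)-z_{(0,tN]}(\lambda)+o(N).$$
So \eqref{split} gives $P_N(\chi,u)/N\to\int_0^1\psi(u(t))\,dt$ for $u$ supported in $(0,1]$. By (a),
$$\log q\cdot\dim E(\alpha)=\inf_u\int_0^1\big(\psi(u)-\alpha\cdot u\big)\,dt=-\psi^*(\alpha).$$
Since $E(\alpha)\subset E(K)$ for $\alpha\in K$, this is the lower bound in (b). For the upper bound, Lemma \ref{upper} with $U=\{\lambda\chi\}$ and the minimax theorem give
$$\log q\cdot\Dim E(K)\le\inf_\lambda\max_{\alpha\in K}(\psi(\lambda)-\lambda\cdot\alpha)=\max_{\alpha\in K}(-\psi^*(\alpha)).$$

\subsection{Proof of (c)}
Let $v\le C$. Fix $\lambda$ and a unit vector $\xi$, and put $Y_I=\xi\cdot S_I$. Let $\gamma_I$ be the probability on $S^I$ proportional to $e^{\lambda\cdot S_I}$.

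If $I$ is cut into two intervals $I'$ and $I''$, then $|S_I-S_{I'}-S_{I''}|\le3C$ by \eqref{dist}. So $\gamma_I$ is comparable to $\gamma_{I'}\otimes\gamma_{I''}$, and hence to the product of its own two marginals. Thus there is $c\in(0,1)$, independent of $I$ and of the cut, such that $\gamma_I$ is $c$ times that product plus $1-c$ times another probability with the same marginals. By the Cauchy--Schwarz inequality, a function of $x_{I'}$ and a function of $x_{I''}$ have correlation at most $1-c$. (This is a standard comparison of mixing coefficients; see \cite{Bra}.)

Let $\sigma_j$ be the supremum of the standard deviation of $Y_J$ under $\gamma_I$, over all intervals $J\subset I$ with $\#J=2^j$. Cutting $I$ at the midpoint of $J$ gives
$$\sigma_{j+1}\le\sqrt{4-2c}\;\sigma_j+3C.$$
Since $\sigma_0\le M$, we get $\sigma_j=o(2^j)$.

Fix $A>0$, and let $\ell=2^j\ge A$ and $h=A/\ell$. If $\#I=\ell$, then $|hY_I|\le AM$, and so
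\begin{align*}
z_I(\lambda+h\xi)+z_I(\lambda-h\xi)-2z_I(\lambda)
&=\sum_{\pm}\log\E_{\gamma_I}e^{\pm h(Y_I-\E_{\gamma_I}Y_I)}\\
&\le C_Ah^2\sigma_j^2 .
\end{align*}
Sum this over consecutive intervals of length $\ell$. By \eqref{dist} each interval adds an error at most $C'$, independent of $A$ and $j$. Using (H1) we obtain
$$\frac{\psi(\lambda+h\xi)+\psi(\lambda-h\xi)-2\psi(\lambda)}h\le C_AA\,\frac{\sigma_j^2}{4^j}+\frac{C'}A.$$
Let $j\to\infty$ and then $A\to\infty$. The two one-sided derivatives of $\psi$ in the direction $\xi$ coincide. A finite convex function with this property at every point and in every direction is continuously differentiable.
\qed

\subsection{Generic weights}\label{gen}
Let $f_n(x)=F(w_n,T_nx)$, with $F$ continuous on $\Omega\times X$. Uniform continuity gives $v(\ell)=o(\ell)$. Suppose that $(w_n)$ is generic for a shift-invariant measure on $\Omega^\N$, ergodic or not. Then (H1) holds, by the following argument, which is essentially that of \cite{FW}. Averaging over the $\ell$ ways of cutting $\N$ into intervals of length $\ell$ gives
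$$\frac{z_{(0,N]}(\lambda)}N=\frac1N\sum_{m<N}\frac{z_{(m,m+\ell]}(\lambda)}\ell+O\Big(\frac{v(\ell)}\ell\Big)+o(1).$$
The summand is a fixed continuous function of $w_{m+1},\dots,w_{m+\ell}$, so its average converges. Now let $\ell\to\infty$.

\section{Multiple ergodic averages: Proof of Theorem \ref{multiple}}

\subsection{Random cells and proof of (a)}\label{cells}
Fix $\varepsilon>0$. Changing $F$ uniformly by at most $\varepsilon$, we may assume that it depends only on $w$ and on the first $\ell$ coordinates of each other variable. Let $\Gamma$ be the group of maps $t\mapsto at+b$ with $a\in\Q_{>0}$ and $b\in\Q$. Then $f_n$ depends only on the coordinates $\gamma n$, $\gamma\in\mathcal A$, where
$$\mathcal A=\{t\mapsto jt+i:\ 1\le j\le k,\ 0\le i<\ell\}\subset\Gamma.$$
The group $\Gamma$ is solvable, hence amenable. So there is a nonempty finite set $\Phi\subset\Gamma$ with
$$\#(\Phi\gamma\,\triangle\,\Phi)\le\frac{\varepsilon}{k\ell}\,\#\Phi\qquad(\gamma\in\mathcal A).$$
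Two distinct elements of $\Gamma$ agree at no more than one point. Hence evaluation at $n$ is injective on any given finite subset of $\Gamma$ once $n$ is large.

Give the rationals independent labels, uniform on $(0,1)$. For $n\in\N$, let $c(n)$ be the point of $\Phi n=\{\phi(n):\phi\in\Phi\}$ with the smallest label. The cells are the fibres of $c$. With $\Delta=\Phi^{-1}\Phi$ we have $B(n)\subset\Delta n$. Therefore $\#B\le L$ and $\max B\le L\min B$ for a deterministic $L$.

Call $n$ \emph{good} if $\mathcal An\subset B(n)$, and \emph{bad} otherwise. We have $c(\gamma n)=c(n)$ whenever the smallest label on $\Phi\gamma n\cup\Phi n$ lies in the intersection of these two sets. So a large $n$ is bad with probability at most $\varepsilon$.

Whether $n$ is bad depends only on the labels in $\Phi\mathcal An$, and this set meets $\Phi\mathcal Am$ for a bounded number of $m$. Thus the number of bad $n\le N$ has variance $O(N)$. By the Borel--Cantelli lemma along the squares, the bad integers almost surely have upper density at most $\varepsilon$.

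Put $g_n=f_n$ for good $n$, and $g_n=0$ for bad $n$. For almost every labelling this gives (D), with an error $O(\varepsilon)N$. Part (a) is proved.

\subsection{Existence of $P(\theta,u)$}
Assume that $(w_n)$ is affinely generic. Fix a pair $(\theta,u)$ and keep the random cells. Let $\Lambda_B$ be the term of \eqref{add} attached to $B$, for the sequence $(\theta(n/N))_n$ and the function $\sum_nu(n/N)\cdot g_n$. Taking expectations in \eqref{lip} and \eqref{add} gives
\begin{equation}\label{W}
P_N(\theta,u)=\sum_nW_N(n)+O(\varepsilon)N+o(N),\qquad W_N(n)=\E\frac{\Lambda_{B(n)}}{\#B(n)}.
\end{equation}
The constant in $O(\varepsilon)$ depends only on $u$ and $M$. The numbers $W_N(n)$ are uniformly bounded, and vanish for $n>Lt_rN$.

Choose $Q\in\N$ whose product with the slope of every $\gamma\in\Delta$ is an integer. Fix a residue class $n=Qm+b$. Then $\gamma n=a_\gamma m+b_\gamma$ with $a_\gamma\in\N$ and $b_\gamma\in\Q$. Let $\Delta_b=\{\gamma\in\Delta:b_\gamma\in\Z\}$ and
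$$D_n=\{\gamma\in\Delta_b:c(\gamma n)=c(n)\}.$$
For large $n$ in this class the following hold.
\begin{itemize}
\item The numbers $\gamma n$, $\gamma\in\Delta_b$, are distinct positive integers, their order does not depend on $n$, and $B(n)=D_nn$.
\item The law of $D_n$ does not depend on $n$, because evaluation at $n$ is injective on $\Phi\Delta$.
\item For $\gamma\in D_n$, the integer $\gamma n$ is good if and only if $\mathcal A\gamma\subset D_n$.
\end{itemize}
Next, the points $t_i/\operatorname{slope}(\gamma)$, $\gamma\in\Delta$, cut $(0,\infty)$ into finitely many intervals. Except for $O(1)$ values of $n$ for each $N$, the values of $\theta$ and $u$ at $\gamma n/N$ depend only on $\gamma$ and on the interval containing $n/N$.

Consequently, apart from $O(1)$ exceptions,
$$W_N(n)=G\big((w_{a_\gamma m+b_\gamma})_{\gamma\in\Delta_b}\big),$$
where $G$ depends only on $b$ and on that interval. The function $G$ is continuous by \eqref{lip}. Affine genericity now shows that $\frac1N\sum_nW_N(n)$ converges. Since $\varepsilon$ is arbitrary in \eqref{W}, $P(\theta,u)$ exists. The formula for the packing dimension follows from \eqref{pack}.

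\subsection{The logarithmic pressure}
Put $h(\alpha)=\log q\cdot\dim E(\alpha)$. By \eqref{haus},
\begin{equation}\label{h}
h(\alpha)=\inf_{(\theta,u)}\Big(P(\theta,u)-\alpha\cdot\int u\Big),
\end{equation}
so $h$ is concave and upper semicontinuous. By \eqref{gibbs},
\begin{equation}\label{psiN}
\Psi_N(\lambda)=\max_\mu\sum_{n\le N}\frac1n\Big(e_n(\mu)+\lambda\cdot\int f_n\,d\mu\Big).
\end{equation}
For a bounded sequence $(c_n)$ and fixed $t>0$, exchanging the order of summation gives
\begin{equation}\label{abel}
\sum_{N\le R}\frac1{N^2}\sum_{n\le tN}c_n=t\sum_{n\le R}\frac{c_n}n+O_t\big(\sup_n|c_n|\big).
\end{equation}
Insert in \eqref{psiN} a maximizing measure from \eqref{haus}, and use \eqref{abel} with $t=1$. We get
\begin{equation}\label{low}
\liminf_N\frac{\Psi_N(\lambda)}{\log N}\ge\log q\cdot\dim E(K)+\min_{\alpha\in K}\lambda\cdot\alpha .
\end{equation}

Conversely, let $R_j\to\infty$ realize the upper limit of $\Psi_N(\lambda)/\log N$, and let $\mu_j$ be a maximizer in \eqref{psiN} for $N=R_j$. Passing to a subsequence, we may assume that
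$$\frac1{\log R_j}\sum_{n\le R_j}\frac{e_n(\mu_j)}n\to s,\qquad\frac1{\log R_j}\sum_{n\le R_j}\frac1n\int f_n\,d\mu_j\to\alpha.$$
The upper limit is then $s+\lambda\cdot\alpha$. For every pair $(\theta,u)$ and every $N$, \eqref{PN} gives
$$P_N(\theta,u)\ge\sum_i\sum_{n\le t_iN}\Big(p_ie_n(\mu_j)+\lambda_i\cdot\int f_n\,d\mu_j\Big).$$
Divide by $N^2\log R_j$, sum over $N\le R_j$, and let $j\to\infty$. By \eqref{abel}, $P(\theta,u)\ge s+\alpha\cdot\int u$. Hence $h(\alpha)\ge s\ge0$ by \eqref{h}.

Together with \eqref{low} for singletons, this shows that $\Psi$ exists and that $\Psi(\lambda)=\sup_\alpha(h(\alpha)+\lambda\cdot\alpha)$. By convex duality, $h=-\Psi^*$. Finally, \eqref{low} and the minimax theorem give
$$\log q\cdot\dim E(K)\le\inf_\lambda\max_{\alpha\in K}(\Psi(\lambda)-\lambda\cdot\alpha)=\max_Kh.$$
The reverse inequality holds by inclusion.
\qed

\subsection{Proof of Corollary \ref{smooth}}
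Let $\Xi(\lambda)$ be the maximum in the statement, and let $\Xi_t(\lambda)$ be the same maximum with the sum restricted to $s_j\le t$. Since $\sum1/s_j<\infty$,
$$|\Xi(\lambda)-\Xi_t(\lambda)|\le(\log q+M|\lambda|)\sum_{s_j>t}\frac1{s_j}\longrightarrow0 .$$
The sets $i\Sigma$, with $i$ coprime to $k!$, partition $\N$, and each $f_n$ depends only on the coordinates in the set containing $n$. By \eqref{add}, homogeneity and \eqref{gibbs},
$$\Psi_N(\lambda)=\sum_{i\le N,\ (i,k!)=1}\frac{\Xi_{N/i}(\lambda)}i.$$
These $i$ have density $\prod_{p\le k}(1-1/p)$, and for fixed $t$ those in $(N/t,N]$ contribute $O(1)$. This proves the formula.

The entropy part of the functional equals $\sum_j(1/s_j-1/s_{j+1})H_\nu(y_{s_1},\dots,y_{s_j})$, which is continuous and strictly concave in $\nu$. So the maximizer $\nu_\lambda$ is unique, and depends continuously on $\lambda$. The vector $\sum_j\E_{\nu_\lambda}\varphi(y_{s_j},\dots,y_{ks_j})/s_j$ is then a subgradient of $\Xi$ which is continuous in $\lambda$. Hence $\Xi$ is differentiable.
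\qed

\section{Final remarks}

In R.1--R.3 we take $S=\{-1,1\}$, and $\eta(m)$ is the entropy in base $2$ of the law on $S$ with mean $m$.

\medskip
R.1. \emph{Without {\rm(H1)}, constant functions $u$ do not suffice.} Let $f_n=w_nx_n$, where $w_n=1$ if $\lfloor\log_2n\rfloor$ is even and $w_n=2$ otherwise. A measure in $\M(\{\alpha\})$ must give the digits asymptotic mean $\alpha$ on the dyadic blocks of weight $1$, and $\alpha/2$ on the others. So $E(\alpha)=\emptyset$ for $|\alpha|>1$. For $|\alpha|\le1$ product measures are optimal, and Theorem \ref{main} gives
$$\dim E(\alpha)=\tfrac23\eta(\alpha)+\tfrac13\eta(\alpha/2),\qquad\Dim E(\alpha)=\tfrac13\eta(\alpha)+\tfrac23\eta(\alpha/2).$$
Yet the conjugates of the lower and upper pressures are both finite on $[-\frac43,\frac43]$.

\medskip
R.2. \emph{For multiple averages, $\Psi$ cannot be replaced by $\psi$.} For $k=2$, Corollary \ref{smooth} and the recursion \eqref{rec} give
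$$\Psi(\lambda)=\tfrac12\log\sum_at_a,\qquad t_a^2=\sum_be^{2\lambda\cdot\varphi(a,b)}t_b,\quad t_a>0.$$
This is the nonlinear equation of \cite{FSW}. For $f_n=x_nx_{2n}$ it yields the spectrum $\frac12+\frac12\eta(\alpha)$ of \cite{FLM}. The ordinary pressure $\log(2\cosh\lambda)$ would predict $\eta(\alpha)$.

\medskip
R.3. \emph{Condition {\rm(D)} cannot be omitted.} Let $f_n=m_n^3$, where $m_n=(x_1+\dots+x_n)/n$. As $f_{n+1}-f_n=O(1/n)$, Ces\`aro convergence of $f_n$ implies convergence. By the Besicovitch--Eggleston formula, $\dim E(\alpha)=\eta(\alpha^{1/3})$. This function is not concave near $0$, whereas the last member of \eqref{haus} is concave in $\alpha$.

\medskip
R.4. \emph{Subshifts of finite type.} Let $X_A\subset X$ be the mixing subshift with transition matrix $A$, and let $f_n$ be as in \eqref{mult}. Put $Y=E(K)\cap X_A$. Let $\widetilde E$ be the level set of $(f_n,1-A_{x_nx_{n+1}})$ for $K\times\{0\}$, to which Theorem \ref{multiple} applies. Then $Y$ and $\widetilde E$ have the same Hausdorff and packing dimensions.

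Indeed, $Y\subset\widetilde E$. Conversely, by mixing, a point of $\widetilde E$ can be moved into $X_A$ by changing a set of coordinates of density zero. By uniform continuity of $F$, the new point lies in $Y$. Allowing $\delta N$ changes among the first $N$ letters replaces one cylinder of length $N$ by at most $e^{\varepsilon(\delta)N}$ cylinders, where $\varepsilon(\delta)\to0$ as $\delta\to0$. So changes of density zero raise neither dimension.

\medskip
R.5. \emph{The M\"obius weight.} Problem 2 of \cite{Fan} asks whether $\psi$ exists and is differentiable for $S=\{0,1\}$ and $f_n=\mob(n)x_nx_{n+1}$, where $\mob$ is the M\"obius function. Theorem \ref{single}(a) gives the spectrum unconditionally, and (c) shows that existence implies differentiability. We do not settle existence, but we can identify what it requires.

This remark relies on the recent preprint \cite{OA}, by which $\mob(a_1n+b_1)\mob(a_2n+b_2)$ has mean zero whenever $a_1b_2\ne a_2b_1$. Since $\mob(4m)=0$, the partition function factors:
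\begin{gather*}
z_{(0,N]}(\lambda)=\sum_{0\le m<N/4}\zeta_\lambda\big(\mob(4m+1),\mob(4m+2),\mob(4m+3)\big)+O(1),\\
\zeta_\lambda(\epsilon)=\log\sum_{y\in\{0,1\}^4}e^{\lambda(\epsilon_1y_1y_2+\epsilon_2y_2y_3+\epsilon_3y_3y_4)}.
\end{gather*}
On $\{-1,0,1\}^3$, write $\zeta_\lambda$ as a polynomial of degree at most $2$ in each variable. The sequence $\mob^2$ is a limit in mean of periodic sequences. Hence the monomials with no odd exponent have a mean. Those with one odd exponent have mean zero, by the prime number theorem in progressions. Those with two have mean zero, by \cite{OA}. Only $\epsilon_1\epsilon_2\epsilon_3$ remains, and so
$$\frac{z_{(0,N]}(\lambda)}N=\psi_0(\lambda)+\frac{c(\lambda)}N\sum_{n\le N}\mob(n)\mob(n+1)\mob(n+2)+o(1)$$
for some function $\psi_0$. Here $c(\lambda)=\lambda^3/64+O(\lambda^4)$, because $1/64$ is the joint cumulant of $y_1y_2$, $y_2y_3$ and $y_3y_4$ for independent fair bits.

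The logarithmic mean of this triple correlation is zero \cite{TT}. Thus (H1) holds in this example if and only if $\sum_{n\le N}\mob(n)\mob(n+1)\mob(n+2)=o(N)$. This is a three-point case of Chowla's conjecture which, as far as we know, is open.

\medskip
R.6. Our dimension formulas do not use the differentiability of $\Psi$, and we have proved it only in the case of Corollary \ref{smooth}.

\medskip
{\bf Problem.} Is $\Psi$ differentiable for constant weights and every locally constant $F$, for example for $f_n=x_nx_{n+1}+x_nx_{2n}+x_nx_{3n}$?

\end{document}
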